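\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Spinors and Bismut--Hermitian--Einstein six-manifolds]{A short proof of the spinorial characterization of Bismut--Hermitian--Einstein six-manifolds}
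\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Brienza, Crisafio, Fino and Martelli have shown that a one-parameter deformation of the Type I Killing spinor equations describes Bismut--Hermitian--Einstein six-manifolds which fibre locally over a conformally K\"ahler or a hyper-Hermitian surface. We give a short, self-contained proof of this result and of its converses. The deformation term is absorbed into one complex one-form. The dilatino equation then splits into four pointwise conditions that prescribe the torsion, and the gravitino equation becomes an exterior system for an $\SU(2)$ structure. No curvature identity for the connection with torsion is needed. The same argument covers unequal chiral norms, and shows that the parameter must be real or imaginary even when the torsion is not closed.
\end{abstract}

\tableofcontents

\section{Introduction}

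The link between supersymmetry and non-K\"ahler geometry goes back to Strominger \cite{Str} and Hull \cite{Hull}. On a six-manifold, a chiral spinor that is parallel for a connection with skew torsion $H$, and obeys the algebraic dilatino constraint, defines a conformally balanced Hermitian structure with vanishing Bismut Ricci form. When $\dd H=0$ this structure is Bismut--Hermitian--Einstein (BHE), but compact solutions are then K\"ahler \cite{GMW}. Compact non-K\"ahler BHE manifolds were accordingly studied by other means. They are gradient generalized Ricci solitons \cite{GFJS}, and in \cite{ALS} the soliton potential was used to reduce the six-dimensional case to a scalar equation on a K\"ahler surface. See also \cite{KS}.

Recently Brienza, Crisafio, Fino and Martelli \cite{BCFM} gave a spinorial description of these manifolds that does not require compactness. They consider the \emph{generalized Killing spinor equations} (GKSE)
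\begin{equation}\label{eq:GKSE}
 \nabla^H\epsilon=0,\qquad
 \bigl(\dd\phi-\tfrac12H\bigr)\cdot\epsilon+\kappa\gamma_*\epsilon=0,
\end{equation}
with $\dd H=0$, $\phi$ a real function and $\kappa\in\C$. Their main result concerns static spinors whose chiral components have unit norm, and it has three parts. First, a solution defines two BHE structures with torsion $H$, and two commuting, parallel, holomorphic Killing fields. Second, a non-zero $\kappa$ is real or purely imaginary. The local quotient is conformally K\"ahler in the first case. It is hyper-Hermitian in the second, where compact solutions do not exist. In both cases $\dd H=0$ is one scalar equation on the quotient, and the construction can be reversed. Third, the exterior equations obeyed by the two $\SU(3)$ structures imply \eqref{eq:GKSE}. The proof in \cite{BCFM} obtains the alternative for $\kappa$ from curvature identities. It then finds the Nijenhuis tensors, the Lee forms, the derivatives of $\phi$ and the Lie derivatives of $\epsilon$ by separate spinorial computations. The converses have proofs of their own, which use \cite{ALS,GGP}.

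In this paper we derive all three parts from one equivalence, Theorem~\ref{thm:main}. On the plane spanned by the chiral components of $\epsilon$, the $\kappa$-term can be replaced by a single complex one-form $\xi$. This plane is also invariant under the two one-forms of the $\SU(2)$ structure, and conjugating by them separates the dilatino equation into four pieces that are solved by inspection. The torsion is then known, and the gravitino equation only prescribes the exterior derivatives of the structure forms. Both steps are reversible, so the converses need little extra work. The alternative for $\kappa$ is the identity $\dd^2=0$ applied to a two-form.

Several ingredients have precedents. It is observed in \cite[Section~7 and Appendix~D.3]{BCFM} that on each chiral component the $\kappa$-term is multiplication by a real one-form, which in general depends on the chirality. Allowing complex coefficients removes this dependence. The description of Heterotic backgrounds as principal bundles is due to Gran, Lohrmann and Papadopoulos \cite{GLP}. The closest precedent for Lemma~\ref{lem:dil} is the factorization of the Heterotic dilatino equation in \cite[Section~2.2]{Pap}, obtained there from $\dd H=0$ and a holonomy argument. The end of the proof of Lemma~\ref{lem:grav} is a version of Hitchin's lemma on closed hyper-K\"ahler triples \cite[Lemma~6.8]{Hit}. None of these results is assumed below.

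The three parts are proved in Sections~\ref{sec:analysis} and~\ref{sec:suff}. We allow unequal chiral norms, as in \cite[Appendix~B]{BCFM}, since this costs nothing. We do not revisit the material of \cite{BCFM} on non-static spinors or on supergravity embeddings.

\section{Hermitian preliminaries}

Manifolds are connected and conventions are those of \cite{BCFM}. Thus $\omega(X,Y)=g(X,JY)$, norms of tensors are sums over all indices, and $\Delta=-\dd^*\dd$. For a three-form $H$, the connection $\nabla^H=\nabla+\frac12H$ is metric with torsion $H$. Hence, in an orthonormal frame, every form $\sigma$ satisfies
\begin{equation}\label{eq:d}
 \dd\sigma=\sum_a e^a\wedge\nabla^H_{e_a}\sigma+\sum_a\iota_{e_a}H\wedge\iota_{e_a}\sigma .
\end{equation}
On a Hermitian manifold there is exactly one $H$ with $\nabla^HJ=0$, namely $H=\dd^{\mathrm c}\omega=J\dd\omega$ \cite{Bi,Str}. The Bismut Ricci form $\rho^B$ is a constant multiple of the curvature of this connection on the canonical bundle. The structure is BHE if $\dd H=0$ and $\rho^B=0$. In real dimension $2n$, the Lee form is defined by $\dd\omega^{n-1}=\theta\wedge\omega^{n-1}$.

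We use three textbook facts, in which $\Omega$ is a nowhere vanishing $(0,n)$-form.
\begin{enumerate}
\item[(F1)] A real one-form $\vartheta$ is determined by $\vartheta\wedge\Omega$. The almost complex structure is integrable if and only if $\dd\Omega=\vartheta\wedge\Omega$ for some real $\vartheta$.
\item[(F2)] On an almost Hermitian four-manifold, $\Lambda^+$ is spanned by $\omega,\re\Omega,\im\Omega$, and $\Lambda^-$ consists of the primitive $(1,1)$-forms. One has $|\omega|^2=4$, $\dd^{\mathrm c}f\wedge\omega=-\star\dd f$ for functions $f$, and $F\wedge F=(|F^+|^2-\frac12|F|^2)\vol$ for real two-forms $F$.
\item[(F3)] On a K\"ahler surface, if $\Omega$ has constant norm then $\dd\Omega=\ii P\wedge\Omega$ for a unique real one-form $P$, and $\dd P$ is the Ricci form $\rho=\Rc(\cdot,J\cdot)$. Moreover $\rho^+=\frac14R\,\omega$, where $R$ is the scalar curvature.
\end{enumerate}

\section{Spinors and their bilinears}

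Let $S=S^+\oplus S^-$ be the spinor bundle of a Riemannian spin manifold $(M^6,g)$, split by $\gamma_*=-\ii\,\vol\,\cdot$. Real one-forms $u$ act self-adjointly, with $u\cdot u=|u|^2$. The conjugation $\psi\mapsto\psi^*$ is an antilinear isometric involution that exchanges $S^\pm$ and anticommutes with real one-forms. The pairing $\mathsf B(\psi,\chi)=\langle\psi^*,\chi\rangle$ is symmetric, and real one-forms are skew for it.

We call $\epsilon$ \emph{static} if
\[
 \epsilon=r_+\psi_++r_-\psi_-,\qquad \mathsf B(\psi_+,\psi_-)=0,
\]
with unit sections $\psi_\pm$ of $S^\pm$ and constants $r_\pm>0$. (The chiral norms of a parallel spinor are always constant.) The associated bilinears are
\begin{align*}
 \eta(X)&=\langle\psi_-,X\cdot\psi_+\rangle, &
 \Omega(X,Y)&=\mathsf B\bigl(\psi_+,(X\wedge Y)\cdot\psi_-\bigr),\\
 \omega^\pm(X,Y)&=-\ii\langle\psi_\pm,(X\wedge Y)\cdot\psi_\pm\rangle, &
 \Omega^\pm(X,Y,Z)&=-\mathsf B\bigl(\psi_\pm,(X\wedge Y\wedge Z)\cdot\psi_\pm\bigr),
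\end{align*}
and $\omega=\frac12(\omega^++\omega^-)$. The forms $\omega,\Omega$ are called $\omega^T,\Omega^T$ in \cite{BCFM}. Write $\eta=\eta_1+\ii\eta_2$, $\eta_{12}=\eta_1\wedge\eta_2$ and $V_j=\eta_j^\sharp$. A form is \emph{horizontal} if contraction with $V_1$ and $V_2$ kills it, and \emph{vertical} if it is built from $\eta_1,\eta_2$. The symbols $g^T$, $\star_T$ and $\Lambda^\pm$ refer to $\ker\eta_1\cap\ker\eta_2$, oriented by $\vol_T=\frac12\omega^2$. The following normal form is standard, and we include its proof.

\begin{lemma}\label{lem:frame}
There are local orthonormal coframes $e^1,\dots,e^4,\eta_1,\eta_2$ in which
\begin{equation}\label{eq:normal}
 \omega=e^{12}+e^{34},\qquad \Omega=(e^1+\ii e^2)\wedge(e^3+\ii e^4).
\end{equation}
Moreover $\omega^\pm=\omega\pm\eta_{12}$, $\Omega^+=-\eta\wedge\Omega$, $\Omega^-=\bar\eta\wedge\Omega$ and $\vol=-\vol_T\wedge\eta_{12}$. For horizontal one-forms $u$,
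\begin{gather}
 \eta_1\cdot\psi_\pm=\psi_\mp,\qquad \eta_2\cdot\psi_\pm=\pm\ii\psi_\mp,\qquad
 (\star_Tu)\cdot\psi_+=-u\cdot\psi_+,\qquad \Lambda^-\cdot\psi_\pm=0,\label{eq:cl1}\\
 \omega\cdot\psi_+=2\ii\psi_+,\qquad
 \re\Omega\cdot\psi_+=2e^{13}\cdot\psi_+,\qquad
 \im\Omega\cdot\psi_+=2\ii e^{13}\cdot\psi_+.\label{eq:cl2}
\end{gather}
Conversely, every $\SU(2)$ structure $(\eta,\omega,\Omega)$ of the form \eqref{eq:normal} comes from such a pair $\psi_\pm$. A metric connection preserves $\psi_\pm$ if and only if it preserves $\eta,\omega,\Omega$.
\end{lemma}

\begin{proof}
Since $\mathsf B(\psi_+,u\cdot\psi_+)=0$, the isometric map $u\mapsto u\cdot\psi_+$ sends $T^*M$ into the orthogonal complement of $\psi_+^*$ in $S^-$. Both have real rank six, so the map is onto. Completing $\psi_-$ to a unitary frame of this complement, we obtain an orthonormal coframe $e^1,\dots,e^6$ with
\begin{equation}\label{eq:adapted}
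 e^5\cdot\psi_+=\psi_-,\qquad e^{2k}\cdot\psi_+=\ii e^{2k-1}\cdot\psi_+\quad(k=1,2,3).
\end{equation}
Multiplication by $e^{2k-1}$ changes the sign of the $k$-th eigenvalue of the commuting triple $e^{12},e^{34},e^{56}$. Its eight joint eigenspaces are therefore orthogonal lines. The eigenvalues are $(\ii,\ii,\ii)$ on $\psi_+$, and $(-\ii,-\ii,-\ii)$ on both $\psi_+^*$ and $e^{13}\cdot\psi_-$. After rotating $e^1,e^2$ we may thus assume $e^{13}\cdot\psi_-=\psi_+^*$. The components of the bilinears are now matrix entries in the eigenbasis generated by $\psi_+$. Reading them off gives $\eta=e^5+\ii e^6$ and the stated forms. The orientation follows from $\gamma_*\psi_+=\psi_+$. Equations \eqref{eq:cl1} and \eqref{eq:cl2} follow from \eqref{eq:adapted} and $\star_Tu=u\cdot e^{1234}$.

Conversely, \eqref{eq:adapted} and $e^{13}\cdot\psi_-=\psi_+^*$ determine $\psi_\pm$ from the coframe up to a common sign, with constant components in a spin frame that lifts it. The stabilizer $\SU(2)$ of the three forms is simply connected, and its Lie algebra $\Lambda^-$ kills $\psi_\pm$. So an $\SU(2)$ structure defines a spin structure and a global pair $\psi_\pm$, and a connection that preserves the forms preserves the pair. The opposite implication holds because the forms are bilinears.
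\end{proof}

By \eqref{eq:normal}, $\omega^\pm$ and $\omega$ define almost complex structures $J^\pm$ on $M$ and $J^T$ on the horizontal bundle. The forms $\Omega^\pm$ have type $(0,3)$, the form $\Omega$ has type $(0,2)$, and $\Omega\wedge\bar\Omega=2\omega^2$.

\section{Generalized Killing spinor equations}

From now on $\epsilon$ is static. The three-form $H$ is not assumed closed unless we say so. Put $\kappa_\pm=\kappa r_\mp/r_\pm$ and
\[
 \xi=\tfrac12(\kappa_-\eta-\kappa_+\bar\eta),\qquad
 \im\xi=c_1\eta_1+c_2\eta_2,\qquad
 \theta=2\dd\phi+2\re\xi .
\]
The form $\xi$ is vertical with constant coefficients, and $g(\xi,\xi)=-\kappa^2$ for the complex-bilinear metric. In the main case $r_+=r_-=1$ we simply have
\begin{equation}\label{eq:equal}
 \xi=\ii\kappa\,\eta_2,\qquad c_1=0,\qquad c_2=\re\kappa,\qquad
 \theta=2\dd\phi-2(\im\kappa)\,\eta_2 .
\end{equation}

\subsection{Dilatino equation}
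The chiral parts of the second equation in \eqref{eq:GKSE} are $(\dd\phi-\frac12H)\cdot\psi_\pm=\pm\kappa_\pm\psi_\mp$. By \eqref{eq:cl1}, $\xi\cdot\psi_\pm=\mp\kappa_\pm\psi_\mp$. The equation therefore says that
\[
 D=\dd\phi+\xi-\tfrac12H
\]
annihilates the plane $E=\C\psi_+\oplus\C\psi_-$.

\begin{lemma}\label{lem:dil}
The dilatino equation holds if and only if $\theta$ is horizontal and
\begin{equation}\label{eq:H}
 H=-\star_T\theta+\eta_1\wedge F_1+\eta_2\wedge F_2
\end{equation}
for horizontal two-forms $F_j$ with $F_j^+=c_j\omega$.
\end{lemma}

\begin{proof}
Any three-form can be written as $H=-\star_Tu+\eta_1\wedge F_1+\eta_2\wedge F_2+\eta_{12}\wedge v$ with $u,v,F_j$ horizontal. Let $\dd^T\phi$ be the horizontal part of $\dd\phi$. Then $D=D_0+\eta_1\cdot D_1+\eta_2\cdot D_2+\eta_{12}\cdot D_3$, where
\[
 D_0=\dd^T\phi+\tfrac12\star_Tu,\qquad
 D_j=V_j(\phi)+\xi(V_j)-\tfrac12F_j\quad(j=1,2),\qquad
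 D_3=-\tfrac12v .
\]
Conjugation by $\eta_1$ multiplies the four terms by the signs $(-,+,-,+)$, and conjugation by $\eta_2$ multiplies them by $(-,-,+,+)$. Since $\eta_1$ and $\eta_2$ preserve $E$, the element $D$ kills $E$ if and only if each term does. As $\psi_-=\eta_1\cdot\psi_+$, this means $D_k\cdot\psi_+=0$ for $k=0,\dots,3$.

Non-zero real one-forms act invertibly. So the conditions for $k=0$ and $k=3$ are $u=2\dd^T\phi$, by \eqref{eq:cl1}, and $v=0$. For $j=1,2$, equations \eqref{eq:cl1} and \eqref{eq:cl2} give
\[
 2D_j\cdot\psi_+=\bigl(\theta(V_j)+c_j\omega-F_j^+\bigr)\cdot\psi_+ .
\]
By \eqref{eq:cl2}, the map $q\mapsto q\cdot\psi_+$ is injective on $\R\oplus\Lambda^+$. The remaining conditions are thus $\theta(V_j)=0$ and $F_j^+=c_j\omega$, and then $u=\theta$.
\end{proof}

\subsection{Gravitino equation}

\begin{lemma}\label{lem:grav}
Assume that the dilatino equation holds. Then $\nabla^H\epsilon=0$ if and only if
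\begin{equation}\label{eq:ext}
 \dd\eta_j=F_j,\qquad \dd\omega=\theta\wedge\omega,\qquad
 \dd\Omega=(\theta+2\ii\im\xi)\wedge\Omega .
\end{equation}
\end{lemma}

\begin{proof}
We evaluate the torsion term of \eqref{eq:d} using \eqref{eq:H}. For $\sigma=\eta_j$ it is $F_j$. Now let $\sigma\in\Lambda^+$. The summand $-\star_T\theta$ contributes $\theta\wedge\sigma$: by $\mathrm{SO}(4)$-invariance it suffices to check this for $\theta=e^1$ and $\sigma=\omega$, where both sides equal $e^{134}$. The summand $\eta_j\wedge F_j$ contributes $-\eta_j\wedge\sum_a\iota_{e_a}F_j\wedge\iota_{e_a}\sigma$, and this sum is the action of $F_j\in\mathfrak{so}(4)$ on $\sigma$. Here $\Lambda^-$ acts trivially, while $\omega$ sends $\omega$ to $0$ and $\Omega$ to $-2\ii\Omega$. The torsion terms are therefore the right-hand sides of \eqref{eq:ext}, so \eqref{eq:ext} is equivalent to
\begin{equation}\label{eq:skew}
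 \sum_ae^a\wedge\nabla^H_{e_a}\sigma=0\qquad\text{for }\sigma=\eta_1,\ \eta_2,\ \omega,\ \Omega .
\end{equation}
This certainly holds if $\nabla^H\epsilon=0$.

Conversely, \eqref{eq:ext} and Cartan's formula give
\begin{equation}\label{eq:Lie}
 \mathcal L_{V_k}\eta_j=0,\qquad \mathcal L_{V_k}\omega=0,\qquad
 \mathcal L_{V_k}\Omega=2\ii c_k\Omega .
\end{equation}
The metric is determined by $\eta$, $\omega$ and the line $\C\Omega$, so $V_k$ is Killing. Hence $\nabla\eta_k=\frac12\dd\eta_k=\frac12\iota_{V_k}H$, which says that $\nabla^H\eta_k=0$. Thus $\nabla^H$ induces a metric connection on $\Lambda^+$, and
\[
 \nabla^H\omega=\bar\mu\otimes\Omega+\mu\otimes\bar\Omega,\qquad
 \nabla^H\Omega=\ii\nu\otimes\Omega-2\mu\otimes\omega
\]
for a complex one-form $\mu$ and a real one-form $\nu$. Equation \eqref{eq:skew} becomes
\[
 \bar\mu\wedge\Omega+\mu\wedge\bar\Omega=0,\qquad \ii\nu\wedge\Omega=2\mu\wedge\omega .
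\]
Contracting the second equation with $V_k$ shows that $\mu$ and $\nu$ are horizontal. The terms of the first have types $(1,2)$ and $(2,1)$, so $\mu\wedge\bar\Omega=0$ and $\mu$ has type $(1,0)$. The two sides of the second then have different types, so $\mu=\nu=0$. By Lemma~\ref{lem:frame}, $\nabla^H\epsilon=0$.
\end{proof}

Together the two lemmas prove the equivalence on which the rest of the paper depends.

\begin{theorem}\label{thm:main}
A static spinor solves the GKSE if and only if
\begin{subequations}\label{eq:T}
\begin{gather}
 \theta,\ \dd\eta_1,\ \dd\eta_2\ \text{are horizontal},\qquad (\dd\eta_j)^+=c_j\omega,\label{eq:Ta}\\
 \dd\omega=\theta\wedge\omega,\qquad \dd\Omega=(\theta+2\ii\im\xi)\wedge\Omega,\label{eq:Tb}\\
 H=-\star_T\theta+\eta_1\wedge\dd\eta_1+\eta_2\wedge\dd\eta_2.\label{eq:Tc}
\end{gather}
\end{subequations}
\end{theorem}

\section{Analysis of the induced structures}\label{sec:analysis}

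\subsection{Integrability and Lee forms}
Set $\theta^+=2\dd\phi-2\re(\kappa_+\bar\eta)$ and $\theta^-=2\dd\phi+2\re(\kappa_-\eta)$. The exterior system of \cite[Section~7]{BCFM} is
\begin{equation}\label{eq:S}
 \pm\star H=\dd\omega^\pm-\theta^\pm\wedge\omega^\pm,\qquad
 \dd(\omega^\pm)^2=\theta^\pm\wedge(\omega^\pm)^2,\qquad
 \dd\Omega^\pm=\theta^\pm\wedge\Omega^\pm .
\end{equation}
Put $\tau=c_1\eta_2-c_2\eta_1$ and $\Xi=\dd\Omega-(\theta+2\ii\im\xi)\wedge\Omega$. The definitions give $\theta^\pm=\theta\pm2\tau$ and $(\tau-\ii\im\xi)\wedge\eta=0$. Insert the expressions for $\omega^\pm,\Omega^\pm$ from Lemma~\ref{lem:frame} into the three pairs of equations \eqref{eq:S}, in order, and take sums and differences. This shows that \eqref{eq:S} is equivalent to
\begin{subequations}\label{eq:S2}
\begin{gather}
 \dd\omega=\theta\wedge\omega,\qquad
 \star H=\dd\eta_{12}-\theta\wedge\eta_{12}-2\tau\wedge\omega,\label{eq:S2a}\\
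 \theta\wedge\omega^2=0,\qquad \omega\wedge\dd\eta_{12}=\tau\wedge\omega^2,\label{eq:S2b}\\
 \eta_j\wedge\Xi=\dd\eta_j\wedge\Omega\qquad(j=1,2).\label{eq:S2c}
\end{gather}
\end{subequations}

\begin{proposition}[cf.\ {\cite[Proposition~6.2 and Lemma~6.3]{BCFM}}]\label{prop:BHE}
A static solution of the GKSE satisfies \eqref{eq:S}. Both $(g,J^\pm)$ are Hermitian, with Lee form $\theta^\pm$, Bismut torsion $H$ and $\rho^B=0$. In particular, they are BHE when $\dd H=0$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:T}. Both sides of \eqref{eq:S2c} vanish, and \eqref{eq:S2b} follows from $\dd\eta_j\wedge\omega=c_j\omega^2$. For a horizontal one-form $u$ and a horizontal two-form $F$,
\[
 \star\star_Tu=u\wedge\eta_{12},\qquad
 \star(\eta_1\wedge F)=-\eta_2\wedge\star_TF,\qquad
 \star(\eta_2\wedge F)=\eta_1\wedge\star_TF .
\]
Since $\star_T\dd\eta_j=2c_j\omega-\dd\eta_j$, applying $\star$ to \eqref{eq:Tc} gives the formula for $\star H$ in \eqref{eq:S2a}. Thus \eqref{eq:S} holds. Its second equation identifies the Lee forms, and its third gives integrability by (F1). Finally $\nabla^H$ preserves $J^\pm$, so it is the Bismut connection, and it preserves $\Omega^\pm$, so $\rho^B=0$.
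\end{proof}

\subsection{The vector fields and the parameter $\kappa$}

\begin{proposition}[cf.\ {\cite[Corollaries~6.6 and~6.7]{BCFM}}]\label{prop:V}
For a static solution of the GKSE, $V_1$ and $V_2$ are orthonormal, $\nabla^H$-parallel, commuting Killing fields, holomorphic for $J^+$ and $J^-$. Locally they are the vertical fields of a principal $\R^2$-bundle over a four-manifold $B$, with connection forms $\eta_1,\eta_2$. The tensors $g^T$, $\omega$, $\theta$ and $\dd\eta_j$ descend to $B$, and
\begin{equation}\label{eq:dH}
 \dd H=\Bigl(\dd_T^*\theta+4c_1^2+4c_2^2-\tfrac12|\dd\eta_1|^2-\tfrac12|\dd\eta_2|^2\Bigr)\vol_T .
\end{equation}
\end{proposition}

\begin{proof}
The fields are parallel bilinears, so $[V_1,V_2]^\flat=-H(V_1,V_2,\cdot)$, which is zero by \eqref{eq:Tc}. By \eqref{eq:Lie} they preserve $\eta_j$, $\omega$ and $g$, hence also $J^\pm$. Commuting independent fields generate a local free $\R^2$-action. The forms $\dd\eta_j$ and $\theta$ descend because they and their differentials are horizontal. Differentiating \eqref{eq:Tc} and using (F2) gives \eqref{eq:dH}.
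\end{proof}

\begin{corollary}[cf.\ {\cite[Lemma~6.4 and Theorem~6.9]{BCFM}}]\label{cor:kappa}
For a static solution of the GKSE, $\kappa$ is real or purely imaginary, and $V_j(\phi)=-\re\xi(V_j)$. If $M$ is compact and $\kappa\neq0$, then $\kappa$ is real and $r_+=r_-$.
\end{corollary}

\begin{proof}
Since $\dd\theta=2\sum_j\re\xi(V_j)\,\dd\eta_j$, equations \eqref{eq:Ta} and \eqref{eq:Tb} give
\[
 0=\dd^2\omega=\dd\theta\wedge\omega=2g(\re\xi,\im\xi)\,\omega^2=-\im(\kappa^2)\,\omega^2 .
\]
The formula for $V_j(\phi)$ restates $\theta(V_j)=0$. At a critical point of $\phi$ it forces $\re\xi=0$, that is, $\kappa r_+^2=\bar\kappa r_-^2$.
\end{proof}

\subsection{Real $\kappa$}

\begin{theorem}[cf.\ {\cite[Theorem~6.8]{BCFM}}]\label{thm:real}
Let $\epsilon$ be a static solution of the GKSE with $r_\pm=1$ and $\kappa\in\R\setminus\{0\}$. Then $g_K=\ee^{-2\phi}g^T$ is a K\"ahler metric on $B$, with K\"ahler form $\omega_K=\ee^{-2\phi}\omega$. The form $\alpha=\dd\eta_1$ is primitive of type $(1,1)$, and
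\begin{gather}
 \dd\eta_2=\frac{\rho_K}{2\kappa},\qquad R_K=8\kappa^2\ee^{2\phi}>0,\label{eq:real1}\\
 H=\frac1{8\kappa^2}\,\dd^{\mathrm c}R_K\wedge\omega_K+\eta_1\wedge\alpha+\frac1{2\kappa}\,\eta_2\wedge\rho_K.\label{eq:real2}
\end{gather}
With norms taken in $g_K$, the condition $\dd H=0$ is equivalent to
\begin{equation}\label{eq:box1}
 -\Delta_KR_K+\tfrac12R_K^2-|\Rc_K|^2-4\kappa^2|\alpha|^2=0 .
\end{equation}

Conversely, take a K\"ahler surface $B$ with $R_K>0$ and a closed real primitive $(1,1)$-form $\alpha$ that satisfy \eqref{eq:box1}. Choose local connection forms on $B\times\R^2$ with $\dd\eta_1=\alpha$ and $\dd\eta_2=\rho_K/2\kappa$. Then
\[
 g=\frac{R_K}{8\kappa^2}\,g_K+\eta_1^2+\eta_2^2,\qquad
 \omega^\pm=\frac{R_K}{8\kappa^2}\,\omega_K\pm\eta_{12}
\]
are BHE structures with torsion \eqref{eq:real2}, and locally they come from a solution as above.
\end{theorem}

\begin{proof}
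By \eqref{eq:equal}, $\theta=2\dd\phi$ and $(c_1,c_2)=(0,\kappa)$. In particular $\phi$ descends to $B$. With $\Omega_K=\ee^{-2\phi}\Omega$, equations \eqref{eq:Ta} and \eqref{eq:Tb} read
\begin{equation}\label{eq:K}
 \dd\omega_K=0,\qquad \dd\Omega_K=2\ii\kappa\,\eta_2\wedge\Omega_K,\qquad
 \alpha^+=0,\qquad (\dd\eta_2)^+=\kappa\,\ee^{2\phi}\omega_K .
\end{equation}
Pull the second equation back to $B$ by a local section. By (F1) and (F3), $g_K$ is K\"ahler and $\rho_K=2\kappa\,\dd\eta_2$. The last equation then gives $R_K=8\kappa^2\ee^{2\phi}$. Since $\star_T\theta=\star_K\dd(\ee^{2\phi})$, equation \eqref{eq:Tc} becomes \eqref{eq:real2}. Differentiating it and using (F2), we find that $8\kappa^2\dd H$ is the left-hand side of \eqref{eq:box1} times $\vol_K$.

For the converse, define $\phi$ by \eqref{eq:real1}. Take a local $(0,2)$-form $\Omega_0$ on $B$ with $\Omega_0\wedge\bar\Omega_0=2\omega_K^2$, and write $\dd\Omega_0=\ii P\wedge\Omega_0$. By (F3), $2\kappa\eta_2-P$ is closed, so locally it equals $\dd h$. Then $\Omega_K=\ee^{\ii h}\Omega_0$ satisfies \eqref{eq:K}. The $\SU(2)$ structure $(\eta,\ee^{2\phi}\omega_K,\ee^{2\phi}\Omega_K)$ therefore solves \eqref{eq:T}, with $H$ given by \eqref{eq:real2}, and $H$ is closed by \eqref{eq:box1}. Theorem~\ref{thm:main} and Proposition~\ref{prop:BHE} apply.
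\end{proof}

\subsection{Imaginary $\kappa$}

\begin{theorem}[cf.\ {\cite[Theorem~6.10]{BCFM}}]\label{thm:imag}
Let $\epsilon$ be a static solution of the GKSE with $r_\pm=1$ and $\kappa=\ii\lambda$, $\lambda\in\R\setminus\{0\}$. Then $\omega_1=\omega$, $\omega_2=\re\Omega$ and $\omega_3=-\im\Omega$ define a hyper-Hermitian structure on $B$, with common Lee form $\theta=2\dd\phi-2\lambda\eta_2$. The forms $\alpha=\dd\eta_1$ and $\beta=\dd\eta_2$ are anti-self-dual, $\dd\theta=-2\lambda\beta$, and $\dd H=0$ is equivalent to
\begin{equation}\label{eq:box2}
 \dd_T^*\theta-\tfrac12|\alpha|^2-\tfrac1{8\lambda^2}|\dd\theta|^2=0 .
\end{equation}

Conversely, take a hyper-Hermitian surface $(B,g^T)$ with Lee form $\theta$, and closed anti-self-dual forms $\alpha,\beta$ that satisfy $\dd\theta=-2\lambda\beta$ and \eqref{eq:box2}. Choose local connection forms on $B\times\R^2$ with $\dd\eta_1=\alpha$ and $\dd\eta_2=\beta$. Then $g=g^T+\eta_1^2+\eta_2^2$ and $\omega^\pm=\omega_1\pm\eta_{12}$ are BHE structures, and locally they come from a solution as above.
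\end{theorem}

\begin{proof}
Now $\xi=-\lambda\eta_2$ is real. Equations \eqref{eq:Ta} and \eqref{eq:Tb} say that $\theta$ is horizontal, that $\dd\eta_j\in\Lambda^-$, and that $\dd\omega_k=\theta\wedge\omega_k$ for $k=1,2,3$. In particular the $\omega_k$ descend to $B$. By \eqref{eq:normal} they define almost complex structures $I_k$ with $I_1I_2=I_3$, and $\omega_2-\ii\omega_3$ has type $(0,2)$ for $I_1$. By (F1), $I_1$ is integrable if and only if $\omega_2$ and $\omega_3$ have the same Lee form, and cyclically (compare \cite{Boy}). So \eqref{eq:Tb} says exactly that $B$ is hyper-Hermitian with Lee form $\theta$. Equation \eqref{eq:dH} gives \eqref{eq:box2}.

For the converse, $\theta+2\lambda\eta_2$ is closed, so locally it equals $2\dd\phi$. With $H$ defined by \eqref{eq:Tc}, the structure $(\eta,\omega_1,\omega_2-\ii\omega_3)$ solves \eqref{eq:T}, and $H$ is closed by \eqref{eq:box2}. Theorem~\ref{thm:main} and Proposition~\ref{prop:BHE} apply.
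\end{proof}

\begin{remark}
The familiar flat models can be checked directly against \eqref{eq:T}. On $S^3\times T^3$ or $S^3\times\R^3$, take $\phi=0$, closed forms $e^3,e^4,\eta_1$, and left-invariant forms on $S^3$ with $\dd\eta_2=2\kappa e^{12}$ and $\dd(e^1+\ii e^2)=2\ii\kappa\,\eta_2\wedge(e^1+\ii e^2)$. This gives compact and non-compact solutions with real $\kappa$ and $\dd H=0$. For $\kappa=\ii\lambda$, take $\R^6$ with a constant coframe and $\dd\phi=\lambda\eta_2$.
\end{remark}

\begin{remark}
The soliton equations, with which the analysis in \cite{BCFM} begins, played no role above. For static solutions with $\dd H=0$ they can be recovered afterwards. By \cite[Proposition~8.10]{GFS}, a BHE structure with Lee form $\vartheta$ satisfies
\[
 \Rc-\tfrac14H^2+\tfrac12\mathcal L_{\vartheta^\sharp}g=0,\qquad
 \dd^*H-\dd\vartheta+\iota_{\vartheta^\sharp}H=0 .
\]
The form $w=\theta^+-2\dd\phi$ is $\nabla^H$-parallel, so $w^\sharp$ is Killing and $\dd w=\iota_{w^\sharp}H$. Hence both equations hold with $\vartheta=2\dd\phi$, which is the gradient soliton condition.
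\end{remark}

\section{Sufficiency}\label{sec:suff}

In view of Theorem~\ref{thm:main}, the last part of the result is a statement about differential forms only.

\begin{theorem}[cf.\ {\cite[Section~7]{BCFM}}]\label{thm:suff}
Let an $\SU(2)$ structure $(\eta,\omega,\Omega)$, a function $\phi$ and a three-form $H$ satisfy \eqref{eq:S}, for constants $\kappa\in\C$ and $r_\pm>0$. Then the associated spinor $r_+\psi_++r_-\psi_-$ solves the GKSE.
\end{theorem}

\begin{proof}
We deduce \eqref{eq:T} from \eqref{eq:S2}. The first equation in \eqref{eq:S2b} says that $\theta$ is horizontal. Write
\[
 \dd\eta_j=F_j+\sum_k\eta_k\wedge p_{jk}+s_j\,\eta_{12},
\]
with real horizontal forms $F_j,p_{jk}$ and real functions $s_j$.

Differentiating $\Omega\wedge\bar\Omega=2\omega^2$ and using $\dd\omega=\theta\wedge\omega$ shows that $\Xi\wedge\bar\Omega$ is imaginary. By \eqref{eq:S2c}, $\eta_j\wedge\Xi\wedge\bar\Omega=2s_j\,\eta_{12}\wedge\omega^2$ is real, so $s_j=0$. Let $\Xi_0$ be the horizontal part of $\Xi$. The terms of \eqref{eq:S2c} with no vertical factor, and with exactly one, give
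\[
 F_j\wedge\Omega=0,\qquad p_{jk}\wedge\Omega=\delta_{jk}\,\Xi_0 .
\]
By (F1), $p_{jk}=\delta_{jk}\,p$ for a single form $p$. Thus
\[
 \dd\eta_{12}=F_1\wedge\eta_2-\eta_1\wedge F_2-2p\wedge\eta_{12},
\]
and \eqref{eq:S2b} gives $p=0$ and $F_j\wedge\omega=c_j\omega^2$. This proves \eqref{eq:Ta}.

Now \eqref{eq:S2c} reads $\eta_j\wedge\Xi=0$, so $\Xi=\eta_{12}\wedge\Xi(V_1,V_2,\cdot)$. Every horizontal two-form $\sigma$ satisfies $\dd\sigma(V_1,V_2,\cdot)=-\sigma([V_1,V_2],\cdot)$. Taking $\sigma=\omega$ shows that $[V_1,V_2]$ is vertical, and taking $\sigma=\Omega$ then gives $\Xi=0$. This proves \eqref{eq:Tb}. Finally, \eqref{eq:S2a} determines $H$, and the proof of Proposition~\ref{prop:BHE} shows that the three-form \eqref{eq:Tc} satisfies it.
\end{proof}

\section{Outlook}

Closedness of $H$ enters the argument only through the scalar equation \eqref{eq:dH}. Theorems~\ref{thm:main} and~\ref{thm:suff}, the alternative for $\kappa$ and the obstruction to compactness hold for arbitrary torsion. They are therefore also available when the Bianchi identity has a source, as it does in the Hull--Strominger system. It would be interesting to know whether the splitting used in Lemma~\ref{lem:dil} gives an equally direct treatment of the higher-dimensional systems suggested in \cite{BCFM}.

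\end{document}
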